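# A short proof of the characterisation of propointed categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantovani and Messora proved that a finitely complete category has a conservative right adjoint functor to a pointed finitely complete category exactly when it has an initial object and $0\to1$ is a pullback-stable extremal epimorphism. They deduce this from a biadjunction and a criterion from descent theory. We give a self-contained proof in a few lines that invokes neither. We also give an independent short proof of the biadjunction, and two extensions of the characterisation.

## 1. Statements and background

*Lex* means finitely complete for a category, and finite-limit-preserving for a functor. A category is *pointed* if it has a zero object, and a functor is *conservative* if it reflects isomorphisms. We write $0$ and $1$ for initial and terminal objects, and $\mathsf z$ for zero morphisms.

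A morphism $e$ is an *extremal epimorphism* if $e=mg$ with $m$ monic forces $m$ to be invertible. In a lex category such an $e$ is epic, because $ue=ve$ makes $e$ factor through the equaliser of $u$ and $v$.

The main theorem of Mantovani and Messora is the following. They call the categories it describes *propointed*.

**Theorem A** ([MM, §2]). *For a lex category $\mathcal A$, the following are equivalent.*

1. *$\mathcal A$ has an initial object, and $0\to1$ is a pullback-stable extremal epimorphism.*
2. *There is a conservative right adjoint $U\colon\mathcal A\to\mathcal X$ with $\mathcal X$ pointed and lex.*
3. *$\mathcal A$ has an initial object, and there is a conservative lex functor $U\colon\mathcal A\to\mathcal X$ with $\mathcal X$ pointed and lex.*

They derive it from a reflection theorem. Let $\mathbf{Lex}_0$ be the 2-category of lex categories with an initial object, lex functors, and natural transformations. Let $\mathbf{Lex}_\bullet$ be its full sub-2-category of pointed categories.

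**Theorem B** ([MM, §1]). *The assignment $\mathcal A\mapsto\mathcal A/0$ extends to a pseudofunctor $S\colon\mathbf{Lex}_0\to\mathbf{Lex}_\bullet$ that is left biadjoint to the inclusion. The unit at $\mathcal A$ is the pullback functor $P\colon\mathcal A\to\mathcal A/0$ along $0\to1$.*

### Previous proofs

The only proof of Theorem A in full generality that I know is that of [MM]. For (3)⇒(1) it takes three steps:

- Theorem B supplies a functor $V\colon\mathcal A/0\to\mathcal X$ with $VP\cong U$.
- Hence $P$ is conservative.
- By a criterion of Janelidze and Tholen [JT, 1.3], pullback along a morphism is conservative if and only if the morphism is a pullback-stable extremal epimorphism.

The other direction of this criterion gives (1)⇒(2). Theorem B is proved in [MM] by constructing the pseudofunctor, a unit, a counit, and two triangle modifications.

Earlier, Janelidze [J, Theorem 3.1] proved an analogue of Theorem A for Barr-exact categories monadic over semi-abelian ones, using the same functor $P$. He observes that $U$ inverts the image inclusion of $0\to1$. This handles $0\to1$ itself, and stability under pullback comes from exactness.

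### What is new

**For Theorem A**, all three steps above are replaced by one observation: in a pointed category, every product projection splits. This makes Janelidze's argument work for every pullback of $0\to1$, without images or regularity. Our proof of (3)⇒(1) uses no slice category, no factorisation of $U$, and no descent criterion. The proof in [MM] would still need all three even if Theorem B were cut down to the existence of $V$. The other two implications are standard, and we prove them in full.

**For Theorem B**, we show that two kernel computations suffice. Both occur, as pullback squares, within the proof in [MM]. Here they give the equivalence of hom-categories directly, so no counit or triangle modification has to be constructed. The underlying idea is the classical one that slicing freely adjoins a global element (see [NU, §3.5] for a modern account), but we do not invoke that result.

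**Two extensions** follow from the same splitting (§4). In (3), it is enough that $U$ preserve binary products. For small categories, there is also a characterisation that needs no initial object.

## 2. Proof of Theorem A

The pullbacks of $0\to1$ are the projections $\pi_A\colon A\times0\to A$. So (1) says that $0$ exists and every $\pi_A$ is an extremal epimorphism.

**(2)⇒(3).** A right adjoint is lex, and its left adjoint sends the zero object to an initial object.

**(3)⇒(1).** Since $U(A\times0)$ is a product of $UA$ and $U0$, the morphism $U\pi_A$ has the section
$$s_A=\langle \mathrm{id},\mathsf z\rangle\colon UA\to U(A\times0).$$
Suppose $\pi_A=mg$ with $m$ monic. Then $Um$ is monic, because $U$ is lex, and it has the section $Ug\circ s_A$. So $Um$ is invertible, and therefore $m$ is invertible.

**(1)⇒(2).** The slice $\mathcal A/0$ is lex, and $(0,\mathrm{id})$ is both initial and terminal in it. The forgetful functor $\mathcal A/0\to\mathcal A$ has the right adjoint
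$$PA=(A\times0,\;q_A),\qquad Pf=f\times\mathrm{id}_0,$$
where $q_A\colon A\times 0\to 0$ is the second projection. We show that $P$ is conservative.

Let $f\colon A\to B$ with $Pf$ invertible. If $fu=fv$ for $u,v\colon T\to A$, then $Pu=Pv$. Composing with $\pi_A$ gives $u\pi_T=v\pi_T$, so $u=v$. Thus $f$ is monic. The extremal epimorphism
$$\pi_B=f\circ\pi_A\circ(Pf)^{-1}$$
factors through $f$, so $f$ is invertible. ∎

## 3. Proof of Theorem B

Let $\mathcal A$ be any lex category with an initial object. As above, $\mathcal A/0$ is pointed and lex, and $P$ is a right adjoint, hence lex. Lex functors between pointed lex categories preserve the zero object, and therefore preserve kernels.

**Proposition.** *For every pointed lex category $\mathcal X$, the functor*
$$-\circ P\colon\ \mathrm{Lex}(\mathcal A/0,\mathcal X)\longrightarrow\mathrm{Lex}(\mathcal A,\mathcal X)$$
*is an equivalence. A pseudo-inverse $K$ is given by*
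$$(KF)(A,a)=\ker(Fa\colon FA\to F0).$$

*Proof.* By the universal property of kernels, the formula is functorial in $(A,a)$ and in $F$. The functor $KF$ is lex, because it is the composite of the lex functor $\mathcal A/0\to\mathcal X/F0$ induced by $F$ and pullback along the unique morphism $1\to F0$.

*(i) $(KF)P\cong F$.* The morphism $\langle\mathrm{id},\mathsf z\rangle\colon FA\to F(A\times0)$ is a kernel of the second product projection $Fq_A$. Hence $FA\cong(KF)(PA)$.

*(ii) $K(GP)\cong G$.* We claim that
$$\eta=\langle\mathrm{id},a\rangle\colon(A,a)\to PA$$
is a kernel of $Pa\colon PA\to P0$ in $\mathcal A/0$. A morphism $(T,t)\to PA$ has the form $\langle x,t\rangle$ for a unique $x\colon T\to A$. Its composite with $Pa$ is $\langle ax,t\rangle$, while the zero morphism $(T,t)\to P0$ is $\langle t,t\rangle$. These agree exactly when $ax=t$, that is, when $x$ is a morphism $(T,t)\to(A,a)$. In that case $\langle x,t\rangle=\eta x$, which proves the claim. So $G\eta$ is a kernel of $GPa$, and $G(A,a)\cong K(GP)(A,a)$.

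In both (i) and (ii), the isomorphism compares two kernel inclusions, each natural in the object and in the functor. Since kernel inclusions are monic, the isomorphism is natural in both variables too. ∎

The Proposition says that each $P\colon\mathcal A\to\mathcal A/0$ is a biuniversal arrow to the inclusion $\mathbf{Lex}_\bullet\hookrightarrow\mathbf{Lex}_0$. A biuniversal arrow from every object determines a left biadjoint with these arrows as its unit [F, Chapter 9]. This gives Theorem B.

For completeness, here is that formal step. For $F\colon\mathcal A\to\mathcal B$ in $\mathbf{Lex}_0$, put $SF=K(PF)$, and let $\sigma_F\colon SF\circ P\Rightarrow PF$ be the isomorphism from (i). Since $-\circ P$ is fully faithful, the equations
$$
(S\theta)P=\sigma_{F'}^{-1}\cdot P\theta\cdot\sigma_F,\qquad
c_{G,F}P=\sigma_{GF}^{-1}\cdot\sigma_GF\cdot(SG)\sigma_F,\qquad
\iota P=\sigma_{\mathrm{id}}^{-1}
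$$
define $S\theta$ for $\theta\colon F\Rightarrow F'$, together with isomorphisms $c_{G,F}\colon SG\circ SF\Rightarrow S(GF)$ and $\iota\colon\mathrm{id}\Rightarrow S(\mathrm{id})$.

By faithfulness, each pseudofunctor axiom can be checked after whiskering with $P$, where the intermediate $\sigma$'s cancel. The three equations say precisely that $(P,\sigma)$ is pseudonatural. So the equivalences $-\circ P$ are pseudonatural in $\mathcal A$, and they are strictly natural in $\mathcal X$. This is the required biadjunction. ∎

The computation in (ii), applied to $Fa$ in place of $a$, identifies $SF(A,a)$ with the pullback of $Fa$ along $0\to F0$. So $S$ is the pseudofunctor described in [MM].

## 4. Two extensions

Nothing in this section is needed for Theorems A and B.

**Corollary C.** *Let $\mathcal A$ be lex with an initial object. Suppose that $U\colon\mathcal A\to\mathcal X$ is conservative and preserves binary products, and that $\mathcal X$ has zero morphisms. Then $\mathcal A$ is propointed.*

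*Proof.* The sections $s_A$ of $U\pi_A$ still exist and are natural in $A$. If $f\colon A\to B$ has $Pf$ invertible, then $Uf$ has the inverse
$$U\pi_A\circ U(f\times\mathrm{id}_0)^{-1}\circ s_B.$$
So $f$ is invertible. Thus $P$ is conservative, and condition (2) holds. ∎

**Theorem D.** *A small lex category $\mathcal A$ admits a conservative lex functor to a pointed lex category if and only if every projection $B\times I\to B$ in $\mathcal A$ is an extremal epimorphism.*

*Proof.* For necessity, repeat the proof of (3)⇒(1) with $I$ in place of $0$.

For sufficiency, we use the familiar device of adjoining global elements by a filtered colimit, as in Freyd's capitalisation [FS]. For each object $B$, put
$$F_B(Y)=\operatorname*{colim}_{I\in\mathcal A^{\mathrm{op}}}\mathcal A(B\times I,Y).$$
Since $\mathcal A$ is lex, $\mathcal A^{\mathrm{op}}$ is filtered, so $F_B\colon\mathcal A\to\mathbf{Set}$ is lex.

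Take the class of $\mathrm{pr}_2\colon B\times Y\to Y$ as the base point of $F_B(Y)$. Each $F_B(f)$ preserves base points, because $f\circ\mathrm{pr}_2=\mathrm{pr}_2\circ(\mathrm{id}_B\times f)$. So the $F_B$ together form a lex functor from $\mathcal A$ to a power of the category of pointed sets.

Suppose that every $F_B$ inverts $f\colon Y\to Z$. If $fu=fv$ for $u,v\colon T\to Y$, then injectivity of $F_T(f)$ gives $u\,\mathrm{pr}_1=v\,\mathrm{pr}_1$ on some $T\times I$. Hence $u=v$, and $f$ is monic. Surjectivity of $F_Z(f)$, applied to the class of $Z\times1\to Z$, shows that some projection $Z\times J\to Z$ factors through $f$. So $f$ is invertible. ∎

For example, Theorem D applies to a skeleton of the category of finite unital rings, which has no initial object.
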